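\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The edge/2-star model]{Bipodal structure and singularities
in the undirected edge/2-star model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the structure of large undirected graphs with prescribed
densities of edges and $2$-stars, throughout the interior of the feasible
region. Every entropy maximizer is bipodal, as predicted by the
simulations of Kenyon, Radin, Ren and Sadun. The maximizer is unique and
analytic in the densities except along one segment at edge density $1/2$.
The entropy has a kink across this segment, which begins at an explicit
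critical point. We also solve the model in which the edge density is
prescribed and $2$-stars carry an exponential weight.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns large simple graphs with given densities of edges
and $2$-stars, that is, with given mean and variance of the degrees. One
can try to impose such densities through an {\em exponential random graph
model}, but for edges and stars this produces essentially
Erd\H{o}s-R\'enyi graphs; see Chatterjee and Diaconis~\cite{CD}. Radin and
Sadun~\cite{RS1} proposed to impose the densities as hard constraints. By
the large deviation principle of Chatterjee and Varadhan~\cite{CV}, a
typical constrained graph is then close to a graphon of maximal entropy.
Such maximizers have been identified in parts of the parameter space,
mostly close to special curves. See Kenyon et al.~\cite{KRRS2}, Neeman et
al.~\cite{NRS} and, for the related upper tail problem, Lim et
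al.~\cite{Lim}.

The edge/2-star model is the simplest undirected example. Kenyon, Radin,
Ren and Sadun~\cite{KRRS1} proved that its maximizers have finitely many
classes of vertices. Their simulations indicated that two classes always
suffice, that is, that the maximizers are {\em bipodal}. This has been
proved near the Erd\H{o}s-R\'enyi curve and near one point of the opposite
boundary~\cite{KRRS2,RS2}. Radin and Sadun~\cite{RS2} also showed that a
symmetry is broken somewhere on the line of edge density $1/2$. They found
where the symmetric bipodal graphon loses local stability, and left open
whether the global maximizer bifurcates there or jumps earlier.

We settle both questions and obtain the whole phase diagram. All
maximizers are bipodal. There is a single phase, slit along a segment on
which two maximizers coexist, and the segment begins exactly at the point
of local instability.

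Our starting point is the solution of the directed model by Aristoff and
Zhu~\cite{AZ}. Their key observation is that the degrees of a constrained
maximizer are tied global maximizers of a function of one variable, and
that mixtures of these maximizers sweep out the feasible region exactly
once. In the directed model that function is explicit and has at most two
local maxima. In the undirected model it depends on the unknown degree
distribution and can have more. Our main new tool is a rigidity theorem: a
distribution carried by the global maximizers of its own potential is
determined by its mean and the two Lagrange multipliers. This reduces the
problem to edge density $1/2$, where a separate estimate excludes a third
class. That estimate ends with finitely many evaluations of elementary
functions, which we tabulate. We make no claim about larger stars.

Section~\ref{MODELS} defines the models and Section~\ref{RESULTS} states
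the results. Section~\ref{EQ} introduces equilibrium measures and states
the intermediate results. All proofs are in Section~\ref{PROOFS}.

\section{Description of the models}\label{MODELS}

For a simple graph $X$ on $n$ labeled vertices with degrees $d_i$, let
$e(X)=n^{-2}\sum d_i$ and $s(X)=n^{-3}\sum d_i^2$. The {\em limiting
entropy density} and the {\em limiting free energy density} are
\begin{align*}
\psi(e,s)&=\lim_{\delta\to0^+}\lim_{n\to\infty}\frac1{n^2}
\log\#\{X:|e(X)-e|<\delta,\ |s(X)-s|<\delta\},\\
\hat\psi(e,\beta)&=\lim_{\delta\to0^+}\lim_{n\to\infty}\frac1{n^2}
\log\sum_{X:\,|e(X)-e|<\delta}\exp\big(2\beta n^2s(X)\big).
\end{align*}

A {\em graphon} is a symmetric measurable function $g:[0,1]^2\to[0,1]$. As
usual we identify graphons at cut distance zero~\cite{Lov}. We call $g$
{\em uniform} if it is constant. We call it {\em bipodal} if $[0,1]$
splits into two classes such that $g(x,y)$ depends only on the classes of
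$x$ and $y$. It is convenient to work with the {\em kernel} $W=2g-1$. Put
\begin{equation*}
m(x)=\int_0^1W(x,y)\,dy,\qquad E=\int m,\qquad T=\int m^2,\qquad
S=\iint H(W),
\end{equation*}
where $H(x)=-\frac{1+x}2\log\frac{1+x}2-\frac{1-x}2\log\frac{1-x}2$. The
edge and $2$-star densities of $g$ are given by $E=2e-1$ and $T=4s-4e+1$.
Define
\begin{equation}\label{canon}
f(E,\beta)=\max\{S(W)+\beta T(W):E(W)=E\}.
\end{equation}
The variational principles of~\cite{RS1,RS2} and~\cite{KY} state that
\begin{align}
\psi(e,s)&=\tfrac12\max\{S(W):E(W)=2e-1,\ T(W)=4s-4e+1\},\label{micro}\\
\hat\psi(e,\beta)&=\tfrac12f(2e-1,\beta)+\tfrac12\beta(4e-1).\notag
\end{align}
In the cut metric the space of graphons is compact, $E$ and $T$ are
continuous, and $S$ is upper semicontinuous~\cite{CV,Lov}. Hence the
maxima are attained and $f$ is upper semicontinuous. Complementation
$W\mapsto-W$ preserves $S$ and $T$ and changes the sign of $E$.

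By Ahlswede and Katona~\cite{AK}, the interior of the feasible region is
\begin{equation*}
D=\big\{(e,s):0<e<1,\ e^2<s<\max\{e^{3/2},(1-e)^{3/2}+2e-1\}\big\}.
\end{equation*}
On its boundary the maximizers are uniform graphons, cliques or
complements of cliques~\cite{KRRS1}.

\section{Results}\label{RESULTS}

Throughout, we write
\begin{gather*}
L(x)=\log(2\cosh x),\qquad K(x)=\sech^2x,\qquad
\alpha(x)=\frac{\artanh x}{x},\quad\alpha(0)=1,\\
\chi_r(y)=L(y+r)-L(y-r)-r\tanh(y+r)-r\tanh(y-r).
\end{gather*}
For $|p|<r$, let $W_{r,p}$ be the bipodal kernel whose values and class
sizes are
\begin{equation}\label{family}
\begin{gathered}
W_{11}=\tanh(p-2r),\qquad W_{12}=\tanh p,\qquad W_{22}=\tanh(p+2r),\\
c_1+c_2=1,\qquad c_1\chi_r(r-p)=c_2\chi_r(r+p).
\end{gathered}
\end{equation}
Its complement is $W_{r,-p}$. Let $\tau_*\approx0.77228$ be the unique
root in $(0,1)$ of
\begin{equation}\label{taustar}
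(2-\tau^2)\big(\tau\artanh\tau-\log(1-\tau^2)\big)=4\tau^2,
\end{equation}
and set
\begin{equation*}
s_*=\tfrac14+\tfrac1{16}\tau_*^2\approx0.287276,\qquad
\beta_*=\alpha(\tau_*)\approx1.3285.
\end{equation*}
For comparison we record the strongest earlier result. Our proofs do not
use it.

\begin{theorem}[Radin and Sadun~\cite{RS2}]\label{old}
The maximizer in~\eqref{micro} is unique and bipodal near the curve
$s=e^2$, $0<e<1$. Near $(1/2,\sqrt2/4)$ the maximizers are bipodal; there
is one if $e\ne1/2$ and there are two if $e=1/2$. The kernel $W_{r,0}$ is
a local maximizer among bipodal kernels with its densities if $s<s_*$, and
is not if $s>s_*$.
\end{theorem}

Our first result covers all of $D$.

\begin{theorem}\label{main}
For every $(e,s)\in D$, every maximizer in~\eqref{micro} is bipodal. More
precisely:

(i) If $e<1/2$, exactly one kernel $W_{r,p}$ with $0<p<r$ has densities
$(e,s)$, and it is the unique maximizer. If $e>1/2$, the same holds with
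$-r<p<0$.

(ii) If $e=1/2$ and $s\le s_*$, the unique maximizer is $W_{r,0}$, where
$\tanh2r=4\sqrt{s-1/4}$.

(iii) If $e=1/2$ and $s>s_*$, exactly one kernel $W_{r,p}$ with $0<p<r$
has densities $(e,s)$. The maximizers are $W_{r,p}$ and $W_{r,-p}$.

The functions $r$, $p$ and $\psi$ are analytic in
$D\setminus\{(1/2,s):s\ge s_*\}$. The derivative $\partial\psi/\partial e$
has a jump discontinuity at $(1/2,s)$ for every $s_*<s<\sqrt2/4$.
\end{theorem}

A minimizer in the variational problem of~\cite{CV} for the upper tail of
the number of $2$-stars in a dense Erd\H{o}s-R\'enyi graph must maximize
entropy at its own densities. So all those minimizers are uniform or
bipodal as well.

Our second result concerns the free energy. Define the U-shaped region
\begin{equation*}
U=\{(e,\beta):0<e<1,\ \beta>\alpha(2e-1)\}.
\end{equation*}

\begin{theorem}\label{main2}
Let $0<e<1$, $E=2e-1$ and $\beta\ge0$. If $(e,\beta)\notin U$, the unique
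maximizer in~\eqref{canon} is uniform. If $(e,\beta)\in U$, the maximizers
are those of Theorem~\ref{main} at a point $(e,s(e,\beta))$. The map
$\beta\mapsto s(e,\beta)$ is an increasing homeomorphism from
$(\alpha(E),\infty)$ onto $\{s:(e,s)\in D\}$, and $s(1/2,\beta_*)=s_*$.
The function $\hat\psi$ is analytic in
$U\setminus\{(1/2,\beta):\beta\ge\beta_*\}$, and
$\partial\hat\psi/\partial e$ has a jump discontinuity at $(1/2,\beta)$
for every $\beta>\beta_*$.
\end{theorem}

In particular, $\psi$ is strictly concave in $s$. With $\beta_2=2\beta$,
the region $U$ is the one found for directed $2$-stars in~\cite{AZ}. The
singular segment has no directed counterpart.

\section{Equilibrium measures}\label{EQ}

Let $\beta>0$ and $h\in\mathbb R$. The {\em potential} of a compactly
supported probability measure $\mu$ on $\mathbb R$ is
\begin{equation*}
F(u)=\beta\int L(u+v)\,\mu(dv)-\tfrac12(u-h)^2.
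\end{equation*}
We call $\mu$ an {\em equilibrium} for $(h,\beta)$ if every point of its
support is a global maximizer of $F$. This is the undirected form of the
condition in~\cite{AZ}. Conditions of this type are also familiar from
channel capacity problems~\cite{Smith}.

Since $F$ is analytic and tends to $-\infty$, an equilibrium has the form
$\sum c_j\delta_{u_j}$ with finitely many atoms $u_1<u_2<\cdots$. Let
$W_\mu$ be the kernel with class sizes $c_j$ and values $\tanh(u_i+u_j)$,
and let $m_i$ be the value of $m$ on its $i$th class. Put
\begin{equation*}
w_j=\beta c_j,\qquad \rho(u)=F''(u)+1=\sum_jw_jK(u+u_j).
\end{equation*}
The conditions $F'(u_i)=0$ and $F''(u_i)\le0$ read
\begin{equation}\label{atom}
u_i=h+\beta m_i,\qquad \rho(u_i)\le1.
\end{equation}
In particular $\mu$ has mean $h+\beta E$. If $c-r$ and $c+r$ are atoms,
then equality of the values of $F'$, and of $F$, at these points gives
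\begin{equation}\label{gap}
\int_{c-r}^{c+r}\rho=2r,\qquad \sum_jw_j\chi_r(c+u_j)=0.
\end{equation}

\begin{proposition}\label{EL}
Let $|E|<1$ and $\beta>0$. Every maximizer in~\eqref{canon} equals $W_\mu$
for an equilibrium $\mu$ for some $(h,\beta)$, and $\mu$ has at most three
atoms. Moreover, as $E'\to E$,
\begin{equation}\label{subgrad}
f(E',\beta)\ge f(E,\beta)-2h(E'-E)-O\big((E'-E)^2\big).
\end{equation}
\end{proposition}

The logistic form of maximizers and the finiteness of the number of atoms
go back to~\cite{CDS,KRRS1}. The next theorem is our main tool.

\begin{theorem}\label{rigid}
Two equilibria for the same $(h,\beta)$ with the same mean are equal.
\end{theorem}

To the kernel $W_{r,p}$ we attach
\begin{gather*}
u_1=\tfrac p2-r,\qquad u_2=\tfrac p2+r,\qquad
\mu_{r,p}=c_1\delta_{u_1}+c_2\delta_{u_2},\\
\beta=\frac{2r}{m_2-m_1},\qquad h=u_1-\beta m_1.
\end{gather*}
Then $F'(u_1)=F'(u_2)=0$ and $F(u_1)=F(u_2)$. Let $\Pi(r,p)=(E,\beta)$ and
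\begin{equation*}
\Omega=\{(r,p):0<p<r,\ E\le0\},\qquad
U_-=\{(E,\beta):-1<E<0,\ \beta>\alpha(E)\}.
\end{equation*}

\begin{proposition}\label{bip}
(i) For $(r,p)\in\Omega$, the kernel $W_{r,p}$ is a nondegenerate local
maximizer of $S+\beta T$ among bipodal kernels with the same $E$. The
kernel $W_{r,0}$ is not a local maximizer if $\tanh2r>\tau_*$.

(ii) For $(r,p)\in\Omega$, the measure $\mu_{r,p}$ is an equilibrium.

(iii) The map $\Pi$ has nonzero Jacobian on $\Omega$, and is a bijection
from $\Omega$ onto $U_-\cup(\{0\}\times(\beta_*,\infty))$. At $(0,\beta)$
with $1<\beta\le\beta_*$ its inverse tends to $(r,0)$, where
$2r\coth2r=\beta$. The Jacobian at this point is nonzero if
$\beta<\beta_*$. At $(E,\alpha(E))$ with $-1<E<0$, the kernel given by the
inverse tends to the constant $E$ in $L^1$.
\end{proposition}

\begin{proposition}\label{half}
If $E=0$ and $\beta>1$, the maximizers in~\eqref{canon} are $W_{r,0}$ with
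$2r\coth2r=\beta$ when $\beta\le\beta_*$, and $W_{r,\pm p}$ with
$(r,p)\in\Omega$, $\Pi(r,p)=(0,\beta)$ when $\beta>\beta_*$.
\end{proposition}

We use two properties of $K$. First, $K(u-v)$ is strictly totally
positive. Indeed it equals $4ab\int_0^\infty e^{-at}e^{-bt}t\,dt$ with
$a=e^{2u}$ and $b=e^{2v}$, and the composition formula applies. The
variation diminishing theorem~\cite[Chapter 5]{Karlin} then gives the
following.
\begin{itemize}
\item[(V)] Let $\phi$ be bounded, continuous and not identically zero,
with $j$ sign changes. Then there are no $j+2$ increasing points at which
$u\mapsto\int K(u+v)\phi(v)\,dv$ is alternately $\ge0$ and $\le0$, in
either order.
\end{itemize}
Second, put
\begin{equation*}
J(y,t)=K(y-t)-K(y+t)=\frac{4\sinh2y\,\sinh2t}{(\cosh2y+\cosh2t)^2}.
\end{equation*}
The last expression shows that
\begin{itemize}
\item[(R)] for $0<t<t'$, the ratio $J(y,t)/J(y,t')$ is strictly decreasing
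in $y>0$.
\end{itemize}
Note that $\chi_r(y)=\int_0^rtJ(y,t)\,dt$. Thus $\chi_r$ is odd, and
positive for $y>0$.

\section{Proofs}\label{PROOFS}

We prove the statements of Section~\ref{EQ} in order, and then the main
theorems. Auxiliary symbols are local to each proof.

\begin{proof}[Proof of Proposition~\ref{EL}]
Let $W$ be a maximizer. Since $T$ is convex, $W$ also maximizes
\begin{equation*}
W'\mapsto\iint\big[H(W')+\beta(m(x)+m(y))W'\big]
\end{equation*}
under the constraint $E(W')=E$, where $m$ belongs to $W$. Choose $h$ so
that, with $u=h+\beta m$, the kernel $\tanh(u(x)+u(y))$ satisfies the
constraint. As $H'=-\artanh$, pointwise maximization shows that this
kernel is $W$. Let $\mu$ be the law of $u$. Then $F'=0$ on its support.

For a compactly supported probability measure $\nu$, put
\begin{equation*}
\Phi(\nu)=\iint L(u+v)\,\nu(du)\nu(dv)-\frac1\beta\int(u-h)^2\,\nu(du).
\end{equation*}
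Since $H(\tanh z)=L(z)-z\tanh z$, the kernel $\tanh(u+v)$ on
$(\mathbb R,\nu)$ satisfies
\begin{equation*}
S+2hE+\beta T=\Phi(\nu)+\frac1\beta\int(h+\beta m-u)^2\,d\nu\ge\Phi(\nu),
\end{equation*}
with equality for $\nu=\mu$. So $\mu$ maximizes $\Phi$ among measures with
the same $E$. Translating $\mu$ by $t$ changes $E$ at a positive rate and
changes $\Phi$ by $O(t^2)$, because $\int F'\,d\mu=0$. This
proves~\eqref{subgrad}.

Now perturb $\mu$ to $\mu+\epsilon\eta$, and translate by $t=O(\epsilon)$
to restore $E$. The change in $\Phi$ is
\begin{equation*}
\frac{2\epsilon}\beta\int F\,d\eta+\epsilon^2\iint L(u+v)\,\eta(du)\eta(dv)
+O(|\epsilon t|+t^2).
\end{equation*}
The choice $\eta=\delta_v-\mu$ gives $F(v)\le\int F\,d\mu$ for all $v$. So
$\mu$ is an equilibrium.

Suppose $\mu$ has four or more atoms. Let $\eta$ have total mass zero and
be carried by four of them. Its distribution function $\phi$ is constant
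on the three gaps between them, and
$\iint L\,d\eta\,d\eta=\iint K(u+v)\phi(u)\phi(v)\,du\,dv$. The $3\times3$
matrix of this form has positive diagonal. Its determinant is negative, by
total positivity and because reversing three columns is an odd
permutation. So it has two positive eigenvalues, and the form is positive
at some $\eta$ with $\int m\,d\eta=0$. For this $\eta$ we have
$t=O(\epsilon^2)$, and $\Phi$ increases, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $\mu\ne\tilde\mu$ be two such equilibria, labeled so that
$\epsilon=\max F-\max\tilde F\ge0$. The function
$\Psi(z)=\frac12\int|z-v|\,(\mu-\tilde\mu)(dv)$ is piecewise linear, with
$\Psi''=\mu-\tilde\mu$. It has compact support because the masses and the
means agree. Integrating by parts and using $\int K=2$,
\begin{equation*}
Z(u):=F(u)-\tilde F(u)-\epsilon=\int K(u+z)\phi(z)\,dz,\qquad
\phi=\beta\Psi-\epsilon/2.
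\end{equation*}
We have $Z\ge0$ at the atoms of $\mu$ and $Z\le0$ at the atoms of
$\tilde\mu$. Let $j$ be the number of sign changes of $\phi$.

Suppose $\epsilon=0$. Since $\Psi$ and $\Psi'$ vanish near $\pm\infty$,
each differentiation adds at least one sign change. So $\mu-\tilde\mu$ has
$j+3$ atoms of alternating signs, which contradicts (V).

Suppose $\epsilon>0$. Then $\phi$ is a negative constant near $\pm\infty$.
It is positive somewhere, as otherwise $Z<0$ everywhere. So $j\ge2$ is
even, and $\Psi'$ takes $j$ alternating signs, starting with $+$. Hence
$\mu-\tilde\mu$ has $j+1$ atoms of alternating signs, the first and the
last being positive. Also $Z\to-\epsilon$ at $\pm\infty$. This gives $j+3$
points of alternation and again contradicts (V).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bip}]
{\em Coordinates.} For $0\le p<r$, put $K_{ij}=1-W_{ij}^2$ and
\begin{gather*}
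\tau=\tanh2r,\qquad b=\tau\tanh p,\qquad
\sigma=\frac{1-\tau^2}{1-b^2},\qquad\gamma=\frac{1-\sigma}{1+\sigma},\\
k=c_1-c_2,\qquad\nu=\frac{k+b}{1+kb},\qquad y=1-\nu^2,\\
\zeta=\alpha(\tau),\qquad\Gamma=\frac{-\log\sigma}{1-\sigma},\qquad
\Theta=(1+\gamma)\alpha(b).
\end{gather*}
Let $P_1=W_{12}-W_{11}$, $P_2=W_{22}-W_{12}$, $d=m_2-m_1$ and
$\pi_i=c_iP_i/d$. The addition formulas give
\begin{gather*}
P_{1,2}=\frac{(1-\sigma)(1\pm b)}\tau,\qquad
d=\frac{(1-\sigma)(1+kb)}\tau,\qquad\pi_{1,2}=\frac{1\pm\nu}2,\\
K_{12}=\frac{P_1P_2}{1-\sigma},\qquad K_{ii}=\frac{\sigma P_i^2}{1-\sigma},
\qquad L(p-2r)-2L(p)+L(p+2r)=-\log\sigma.
\end{gather*}
The sum of $\chi_r(r+p)$ and $\chi_r(r-p)$ is
$(1-\sigma)(\Gamma-\zeta)>0$, and their difference is
$b(1+\sigma)(\Theta-\zeta)$. So~\eqref{family} and
$E=W_{12}-c_1^2P_1+c_2^2P_2$ become
\begin{equation}\label{two}
\gamma k(\Gamma-\zeta)=b(\Theta-\zeta),\qquad
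\tau E=\frac{1+\sigma}2\big[b-\gamma k(2+kb)\big].
\end{equation}

On $\Omega$ we claim that
\begin{equation}\label{ineqs}
k>0,\qquad\Theta>\zeta,\qquad
\gamma\nu\le b\le\min\Big\{\gamma,\ \gamma k(2+kb),\
\frac{2\gamma\nu}{1+\gamma}\Big\}.
\end{equation}
The bounds $b\le\gamma k(2+kb)$, $k>0$ and $\Theta>\zeta$ follow in turn
from~\eqref{two}. The bound $b\le\gamma$ restates $W_{11}+W_{12}\le0$. By
(R), $\chi_r/J(\cdot,r)$ is decreasing on $(0,\infty)$. Comparing its
values at $r-p$ and $r+p$ gives
\begin{equation}\label{mlr}
c_1(K_{12}-K_{11})\le c_2(K_{12}-K_{22}).
\end{equation}
This says $2W_{12}\ge\pi_1P_1-\pi_2P_2$, which is $b\ge\gamma\nu$. For the
last bound there are two cases. If $k(2+b)\ge1$, then
$2\nu\ge1+b\ge b(1+\gamma)/\gamma$. Otherwise $1+kb<2(1-k)$, so
$\nu\ge k+b(1+k^2)/2$. Since $E\le0$ is equivalent to
$b\le\frac{2\gamma}{1+\gamma}[k+b(1+k^2)/2]$, the claim follows.

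{\em The second variation.} Up to a constant, $S+2hE+\beta T$ at a nearby
bipodal kernel $(c',W')$ equals
\begin{equation*}
\sum c_i'c_j'\big[H(W'_{ij})+(u_i+u_j)W'_{ij}\big]-\beta\sum c_i'm_i^2
+\beta\sum c_i'(m_i'-m_i)^2.
\end{equation*}
So the critical point equations are $W_{ij}=\tanh(u_i+u_j)$ with
$u_i=h+\beta m_i$, together with $F(u_1)=F(u_2)$. Their nonconstant
solutions are exactly the kernels $W_{r,p}$. The second order term in a
direction $(\dot c_2,\dot W)=(\phi,\dot W)$ is
\begin{equation*}
Q=-\phi^2\log\sigma+\beta\sum c_i\dot m_i^2
-\frac12\sum c_ic_j\dot W_{ij}^2/K_{ij}.
\end{equation*}
The constraint $\dot E=d\phi+\sum c_i\dot m_i=0$ lets us write
$c_i\dot m_i=-d\eta_i$, where $\eta_{1,2}=(\phi\pm\epsilon)/2$. Then
$\sum_jc_ic_j\dot W_{ij}=-dv_i$ with $v_i=\eta_i+\pi_i\phi$. Given $v$,
the last sum in $Q$ is smallest when $\dot W_{ij}$ has the form
$K_{ij}(x_i+x_j)$. Therefore
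\begin{equation}\label{Q}
\frac{yQ}{1-\sigma}\le y\Gamma\phi^2+\zeta\,\mathcal U-\mathcal R,
\end{equation}
with equality for this choice. Here
\begin{align*}
\mathcal U&=(1-b\nu)(\phi^2-2k\phi\epsilon+\epsilon^2)\ge y(1+kb)\phi^2,\\
\mathcal R&=y\,v^{\top}
\begin{pmatrix}2\sigma\pi_1^2+\pi_1\pi_2&\pi_1\pi_2\\
\pi_1\pi_2&2\sigma\pi_2^2+\pi_1\pi_2\end{pmatrix}^{-1}v\\
&=\frac{[\sigma(y^2+y+2)+y\nu^2]\phi^2+2\nu[y-\sigma(y+2)]\phi\epsilon
+[\sigma(2-y)+y]\epsilon^2}{\sigma(2-y+\sigma y)}.
\end{align*}

For $p=0$ and $\epsilon=0$, the right side of~\eqref{Q} is $\Delta\phi^2$,
where $\Delta=\Gamma+\zeta-2\Theta$. The function $\tau^2(2-\tau^2)\Delta$
is the left side of~\eqref{taustar} minus the right side. Its power series
is $-\tau^4/3$ plus higher terms with positive coefficients, and it tends
to $+\infty$ as $\tau\to1$. So $\tau_*$ is well defined and $\Delta$ has
the sign of $\tau-\tau_*$. This proves the second assertion of (i).

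{\em Stability on $\Omega$.} Put $t=b/\nu<1$, $a=(1+\gamma)t-\gamma$,
$\xi=\nu\phi$ and $\vartheta=y/(1-b^2)\in(0,1)$. By~\eqref{ineqs},
$t\ge\gamma$ and $\gamma^2\le a\le\gamma$. By~\eqref{two}
and~\eqref{ineqs}, $\Gamma-\Theta\le(1+kb)(\Theta-\zeta)$. Hence
\begin{equation*}
y\Gamma\phi^2+\zeta\,\mathcal U\le\Theta(y\phi^2+\mathcal U).
\end{equation*}
Comparing coefficients, we find
\begin{equation*}
\mathcal R=(1+\gamma)(y\phi^2+\mathcal U)+a(\xi-\epsilon)^2
-y(a+\gamma)\epsilon^2+M(\epsilon+\gamma\xi)^2,
\end{equation*}
where
\begin{equation*}
M=\frac{y(1-\sigma^2)}{\sigma(2-y+\sigma y)}
\ge\frac{2\gamma y}{1-\gamma^2}\ge2\gamma\vartheta.
\end{equation*}
Also
$\nu^2(y\phi^2+\mathcal U)=(1-t)\nu^2(\xi-\epsilon)^2+y(2\xi^2+t\nu^2\epsilon^2)$
and $\alpha(b)-1\le b^2/(3(1-b^2))$. So
$(\Theta-1-\gamma)(y\phi^2+\mathcal U)$ is at most
\begin{equation*}
(1-\vartheta)\frac{(1+\gamma)t^2}{3(1+t)}(\xi-\epsilon)^2
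+\vartheta\,\frac{a+\gamma}3(2t\xi^2+b^2\epsilon^2).
\end{equation*}
We have $a\ge(1+\gamma)t^2/(1+t)$ because $t\ge\gamma$, and
$y+\vartheta b^2=\vartheta$. Combining these estimates,
\begin{equation*}
-\frac{yQ}{(1-\sigma)\vartheta}\ge\gamma\epsilon^2
+2(2\gamma^2-a)\epsilon\xi
+\Big(a+2\gamma^3-\frac{2(a+\gamma)^2}{3(1+\gamma)}\Big)\xi^2.
\end{equation*}
The determinant of this form is concave in $a$. At $a=\gamma^2$ it equals
$\gamma^3(1+\gamma)/3$, and at $a=\gamma$ it equals
$2\gamma^3\big(2-\gamma-\frac4{3(1+\gamma)}\big)$. Both values are
positive, so $Q<0$ if $(\phi,\epsilon)\ne0$. If $\phi=\epsilon=0$, then
$Q<0$ unless $\dot W=0$. This proves (i).

{\em The atoms are global maximizers.} Let $(r,p)\in\Omega$,
$q=c_2/c_1<1$ and $x=\tanh r$. For $|z|<r$, the derivative $\rho'(-p/2-z)$
has the sign of $\log(1/q)-R(z)$, where
\begin{equation*}
R(z)=\log\frac{K'(r-z)}{K'(r+z)}
=6\artanh(x\tanh z)-2\artanh(x^{-1}\tanh z).
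\end{equation*}
The point $u_1$ corresponds to $z=r-p$. For $0\le z\le r-p$, convexity of
$\artanh$ gives $R(z)\le4N\artanh(x\tanh z)$ with $N=(3-x^{-2})/2<1$.
By~\eqref{mlr},
\begin{equation*}
4\artanh(x\tanh z)\le\log(K_{12}/K_{11})\le-\log(1-q).
\end{equation*}
So $\rho'>0$ on $[u_1,-p/2]$, provided that $N\le0$ or $q<(1-q)^N$.

This condition holds if $k\ge1/3$, since then $q\le1/2$. If $k\le1/3$, the
inequalities $\nu\le k(2+kb)$ and $\gamma\le b/\nu$ from~\eqref{ineqs}
give
\begin{equation*}
\frac bk\le\frac1{1-3k^2-k^3},\qquad
\sech2r\ge\frac{1-b^2}{\sqrt{1+2b/k+b^2}}.
\end{equation*}
For $k\le\frac13,\frac14,\frac15$ this yields, respectively,
$\sech2r\ge\frac13,\frac37,\frac12$, and so $N\le\frac12,\frac14,0$. If
$k\ge\frac14$, then $q\le\frac35<(\frac25)^{1/2}$. If $k\ge\frac15$, then
$q\le\frac23<(\frac13)^{1/4}$. So the condition always holds.

As $z$ decreases from $0$ to $-r$, the function $R$ starts at $0$, may
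decrease at first, and then increases to $+\infty$. Also $\rho$ decreases
on $[r-p/2,\infty)$. Thus $\rho$ is strictly unimodal on $[u_1,\infty)$,
and $F''$ has at most two zeros there. By Rolle's theorem it has two zeros
in $(u_1,u_2)$, and its signs are $-,+,-$. Hence $F\le F(u_1)$ on
$[u_1,\infty)$.

Finally, $Z(z)=F(u_1+z)-F(u_1-z)$ satisfies $Z(0)=Z'(0)=0$ and
\begin{equation*}
Z''(z)=w_1J(z,2r-p)-w_2J(z,p).
\end{equation*}
This is positive for small $z>0$ because $\rho'(u_1)>0$, and hence for all
$z>0$ by (R). So $F(u_1-z)\le F(u_1+z)\le F(u_1)$, which proves (ii).

{\em The family covers $U_-$ once.} By (i) and the implicit function
theorem, $\Pi$ has an analytic local inverse at each point of $\Omega$. On
$\Omega$, equation~\eqref{two} and $b\ge\gamma\nu\ge\gamma k$ give
$|E|\le kd/2$. As $d\le2\tanh r$, we get
$\beta\ge\alpha(\tanh r)>\alpha(E)$.

We always have $r<\beta$, and $\Pi\to(0,1)$ as $r\to0$. The map $\Pi$
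extends analytically across $p=0$ and $p=r$, with
\begin{equation*}
\Pi(r,0)=(0,2r\coth2r),\qquad\Pi(r,r)=(-\tanh r,\ r\coth r),
\end{equation*}
and $c_2=0$ when $p=r$. So $\Pi:\Omega\cap\{E<0\}\to U_-$ is a proper
local diffeomorphism with nonempty domain, and hence a covering. Fix
$E=-\tanh r_0$ and let $\beta\downarrow\alpha(E)$. All preimages tend to
$(r_0,r_0)$. Near that point the level set of $E$ is an arc transversal to
the line $p=r$. On its half in $\Omega$, $\beta$ is strictly monotone. So
the covering has one sheet.

By~\eqref{two}, $\partial_pE(r,0)$ has the sign of $\Delta$, which is that
of $\beta-\beta_*$. So the Jacobian at $(r,0)$ is nonzero if
$\beta\ne\beta_*$. Now approach $(0,\beta)$, $\beta>1$, from $U_-$. Each
limit point of the inverse is either a preimage in $\Omega$ or the point
$(r,0)$. If there is a preimage in $\Omega$, it is the only limit point,
since $\Pi$ is open there and there is one sheet. For $\beta>\beta_*$ the
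point $(r,0)$ is not in the closure of $\Omega$, so there is exactly one
preimage. For $\beta<\beta_*$ it is a limit point, so there is none. By
openness there is none for $\beta=\beta_*$ either. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{half}]
Write $f(\beta)=f(0,\beta)$, and let $f_2(\beta)$ be the same maximum over
bipodal kernels, including the constant one. For $\beta>1$, the constant
is beaten by $W_{r,0}$ with small $r$. The first paragraph of the proof of
Proposition~\ref{EL} applies to bipodal maximizers, so their values lie in
$(-1,1)$. They are therefore critical points, and by Proposition~\ref{bip}
they are the kernels in the statement. It remains to show that no
maximizer in~\eqref{canon} has three atoms.

Suppose one does. We may then choose $\beta$ and a maximizer with three
atoms such that
\begin{equation}\label{bad}
S+\beta T\ge f_2(\beta),\qquad T\ge f_2'(\beta).
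\end{equation}
Indeed, $f$ and $f_2$ are convex, and $T$ at a maximizer is a subgradient.
Both equal $\log2$ for $\beta\le1$, since $H(x)\le\log2-x^2/2$ and
$2T\le\iint W^2$ when $E=0$. The function $f_2$ is differentiable, because
the value of $T$ at its maximizers depends continuously on $\beta$. If
$f\equiv f_2$, then~\eqref{bad} is immediate. Otherwise there is a point
with $f>f_2$ and $f'>f_2'$, and any maximizer there will do.

Let $u_1<u_2<u_3$ be the atoms, and put
\begin{equation*}
p=u_1+u_3,\qquad 2r=u_3-u_1,\qquad I=u_2-u_1,\qquad\delta=1-\rho(u_1)\ge0.
\end{equation*}
By complementation we may assume $p\ge0$. We will derive incompatible
bounds on
\begin{equation*}
\mathcal H:=\max F-\tfrac12\beta^2=\int F\,d\mu-\tfrac12\beta^2
=\beta(S+\beta T)+\tfrac12\beta^2(T-1).
\end{equation*}

{\em Lower bound on $\mathcal H$.} The following table is obtained by
evaluating~\eqref{family}. In row $j$, the function
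$p'\mapsto E(W_{r_j,p'})$ changes sign on $[p_j-10^{-4},p_j+10^{-4}]$. At
a zero in this interval, the attached parameter is at most $\beta_j$,
while $S\ge S_j$ and $T\ge T_j$.
\begin{equation*}
\begin{array}{c|cc|ccc}
j&r_j&p_j&\beta_j&S_j&T_j\\\hline
1&0.83&0.7032&1.586&0.3995&0.2346\\
2&0.88&0.7679&1.631&0.3794&0.2471\\
3&0.94&0.8424&1.688&0.3557&0.2614\\
4&1.02&0.9382&1.766&0.3249&0.2792\\
5&1.17&1.1099&1.920&0.2709&0.3085\\
6&1.80&1.7806&2.660&0.1110&0.3800
\end{array}
\end{equation*}
Each zero lies in $\Omega$, so it gives a bipodal maximizer for its own
parameter. For $\beta\ge\beta_j$ we thus have
$f_2(\beta)\ge S_j+\beta T_j$ and $f_2'(\beta)\ge T_j$. By~\eqref{bad},
\begin{equation}\label{lower}
\mathcal H\ge B_j(\beta):=S_j\beta+\tfrac12(3T_j-1)\beta^2
\qquad\text{if }\beta\ge\beta_j.
\end{equation}

{\em The width of the support.} We claim that
\begin{equation}\label{width}
\tanh^2r\ge\frac13,\qquad
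\beta\ge M(r):=\frac{2r\sinh^2r}{\sinh2r-2r}.
\end{equation}
Comparing power series coefficients shows that $M$ is increasing, so the
claim implies $\beta>1.586=\beta_1$.

By~\eqref{atom} and~\eqref{gap}, $\rho$ exceeds $1$ somewhere in each gap
and $\rho(u_2)\le1$. So $\rho$ has a local minimum, say at $u$. Give the
numbers $\theta_j=\tanh(u+u_j)$ probabilities proportional to
$w_jK(u+u_j)$. The conditions $\rho'(u)=0\le\rho''(u)$ say that they have
mean $0$ and second moment at least $1/3$. Hence
$1/3\le-\theta_1\theta_3\le\tanh^2r$.

For the second claim, put $x=\tanh r$, $a=\tanh(u_2-p/2)$,
$t_j=\tanh(u_j+p/2)$ and
\begin{equation*}
\Lambda(R)=\sum_jw_j(1-t_j^2)R(t_j)-\frac12\int_{-1}^1R(t)\,dt.
\end{equation*}
View $F'$ as a function of $\xi=\tanh(u-p/2)$. Its divided difference at
$\xi,\xi'$ is $\Lambda\big(1/((1+\xi t)(1+\xi't))\big)$. This vanishes for
distinct $\xi,\xi'\in\{-x,a,x\}$, and is $\le0$ for $\xi=\xi'=a$. Let
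$\omega=1/(1-x^2t^2)$. By partial fractions,
\begin{equation*}
\Lambda(\omega)=\Lambda\Big(\frac\omega{1+at}\Big)=0,\qquad
\Lambda\Big(\frac{(1-t^2)\omega}{(1+at)^2}\Big)\le0,
\end{equation*}
since the coefficient of $(1+at)^{-2}$ in the last function is
$(1-a^2)/(x^2-a^2)>0$. The first equation gives
$\beta=rx+(1-x^2)\sum w_j\omega(t_j)$. Define
\begin{equation*}
n(z)=\int_0^1\frac{dt}{(1-zt^2)(1-a^2t^2)}.
\end{equation*}
The integral terms in the other two relations are $n(x^2)$ and, after an
integration by parts, $2(1-x^2)n'(x^2)$. So the Cauchy-Schwarz inequality
yields
\begin{equation*}
\beta\ge rx+\frac{n(x^2)^2}{2n'(x^2)}.
\end{equation*}
For $a=0$ the right side is $M(r)$. We show that it is nondecreasing in
$a^2$.

Let $\varphi(z)=\sqrt z\artanh\sqrt z$. Then $1/n(z)$ is the divided
difference of $\varphi^{-1}$ at $\varphi(z),\varphi(a^2)$. Hence $-n'/n^2$
is $\varphi'(z)$ times the second divided difference at
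$\varphi(z),\varphi(z),\varphi(a^2)$. It suffices to show that
$(\varphi^{-1})'''\ge0$, that is, $\varphi'\varphi'''\le3(\varphi'')^2$.
Differentiate $\varphi'(z)=\int_0^1(1-zt^2)^{-2}dt$ and substitute
$v=t(1-zt^2)^{-1/2}$. The inequality becomes
$\langle v^4\rangle\le2\langle v^2\rangle^2$, where the averages are taken
with weight $\sqrt{1+zv^2}$ on an interval $[0,v_0]$. The weight is
nondecreasing, so $\langle v^2\rangle\ge v_0^2/3$. The weight divided by
$v$ is decreasing, so
$\langle v^4\rangle\le\frac23v_0^2\langle v^2\rangle$. This
proves~\eqref{width}.

{\em Position of the middle atom.} Apply the second equation
of~\eqref{gap} to $u_2$ and $u_3$. The smallest argument of $\chi$ must be
negative, which means
\begin{equation}\label{lastgap}
u_3-u_2>2p.
\end{equation}
Next we use a reflection to show that $|u_2|\ge p/2$. Suppose not, and let
$Z(y)=F(-p/2+y)-F(-p/2-y)$. Then
\begin{equation*}
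Z''(y)=(w_1-w_3)J(y,r)+w_2J(y,p/2-u_2),\qquad 0<p/2-u_2<r.
\end{equation*}
By (R), $Z'$ is strictly increasing and then strictly decreasing on
$(0,\infty)$, where either part may be empty. By~\eqref{lastgap},
$0<u_2+p/2<r-p<r+p$. At these four points $Z$ is respectively $=0$,
$\ge0$, $\le0$, $\ge0$, because $u_2$, $u_1$, $u_3$ maximize $F$. So $Z'$
takes values $\ge0$, $\le0$, $\ge0$ in this order, which is impossible.
Two cases remain.

{\em Case A: $u_2\ge p/2$.} Here $u_3-u_2\le r$. By~\eqref{gap} and the
Cauchy-Schwarz inequality,
\begin{equation*}
I=\sinh I\sum_jw_j\sech(u_1+u_j)\sech(u_2+u_j)
\le\sinh I\sqrt{\rho(u_1)\rho(u_2)}.
\end{equation*}
Together with~\eqref{lastgap} and $\rho(u_2)\le1$, this gives
\begin{equation}\label{caseA}
p<r/2,\qquad I<2r-2p,\qquad\delta\le1-(I/\sinh I)^2.
\end{equation}

{\em Case B: $u_2\le-p/2$.} The function $P(v)=\tanh(u_2+v)-\tanh(u_1+v)$
decreases in $|v+(u_1+u_2)/2|$. At each atom this distance is at least
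$p+I/2$. So $P(u_j)\le\tanh(p+I)-\tanh p\le K(p)\theta$, where
$\theta=\tanh I$. We have $K(u_1+v)+K(u_2+v)=P(v)(2\coth I-P(v))$ and
$\sum w_jP(u_j)=I$. Therefore
\begin{equation*}
2-\delta\ge\rho(u_1)+\rho(u_2)\ge(2-K(p)\theta^2)\alpha(\theta)
\ge2+\big(\tfrac23-K(p)\big)\theta^2,
\end{equation*}
the omitted terms of the power series being nonnegative. Thus
\begin{equation}\label{caseB}
0\le\delta\le K(p)-\tfrac23,\qquad p<0.66.
\end{equation}

{\em Upper bounds on $\mathcal H$.} Let $\ell(z)=\log(1+e^{2z})$ and
$A(z)=(1+\tanh z)/2$. Define $\lambda$ and $\kappa$ by
$\ell=2A\lambda=A+\kappa A^2$. Then
\begin{equation*}
\lambda(z)=\frac12+\frac12\int_0^1\log(1+te^{2z})\,dt,\quad
\kappa(z)=\frac12+2\int_0^1(1-t)\log(1+te^{2z})\,dt.
\end{equation*}
Both functions are positive, increasing and convex, and $\lambda'<1$. Put
\begin{align*}
X_1&=2\sum w_jA(u_1+u_j)=\beta(1+m_1),&
Y_1&=\sum w_j\ell(u_1+u_j)-\tfrac12X_1^2,\\
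X_3&=2\sum w_jA(-u_3-u_j)=\beta(1-m_3),&
Y_3&=\sum w_j\ell(-u_3-u_j)-\tfrac12X_3^2.
\end{align*}
Add $F(u_1)$ and $F(u_3)$, using $L(z)=\ell(z)-z=\ell(-z)+z$
and~\eqref{atom}. We obtain
\begin{equation*}
2\mathcal H=Y_1+Y_3,\qquad 2r=2\beta-X_1-X_3.
\end{equation*}
Since $u_1+u_j\le p$ and $-u_3-u_j\le-p$,
\begin{equation}\label{Y}
Y_1\le\lambda(p)X_1-\tfrac12X_1^2,\qquad
Y_3\le\lambda(-p)X_3-\tfrac12X_3^2.
\end{equation}
Since $A^2=A-K/4$, we also have
\begin{equation*}
Y_1\le\tfrac12(1+\kappa(p))X_1-\tfrac14\kappa(p)(1-\delta)-\tfrac12X_1^2.
\end{equation*}
Maximizing over $X_1$ and $X_3$ shows that $\mathcal H$ is at most each of
\begin{equation*}
V_1(p)=\frac{\lambda(p)^2+\lambda(-p)^2}4,\qquad
V_2(p,\delta)=\frac{1+\kappa(p)^2+2\kappa(p)\delta}{16}
+\frac{\lambda(-p)^2}4.
\end{equation*}
The function $V_1$ is even and convex, hence increasing for $p\ge0$. The
function $V_2$ is convex in $p$ and increasing in $\delta$, so on an
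interval of $p$ it need only be evaluated at the endpoints.

{\em Comparison of the bounds.} The functions $B_1,\dots,B_5$ are concave.
Their values at the endpoints show that on $[\beta_j,\beta_{j+1}]$,
\begin{equation}\label{Bmin}
B_j>0.2575,\ 0.2718,\ 0.2916,\ 0.3205,\ 0.3828
\qquad\text{for }j=1,\dots,5.
\end{equation}
Also $B_6>0.07\beta^2$. As $\beta>\beta_1$, we always have
$\mathcal H>0.2575$.

In Case B, if $p\le0.3$ then $\mathcal H\le V_1(0.3)<0.2567$. If
$0.3\le p\le0.5$, then $\delta\le0.25$ by~\eqref{caseB}, and $V_2<0.2556$.
If $0.5\le p\le0.66$, then $\delta\le0.12$ and $V_2<0.2548$. So Case B is
impossible.

In Case A, suppose first that $\beta\in[\beta_j,\beta_{j+1}]$ with
$j\le3$, and take $\bar r$ and $\bar p$ from the next table. Then
$r\le\bar r$ by~\eqref{width}. If $p\le\bar p$, then
$\mathcal H\le V_1(\bar p)$. Otherwise~\eqref{caseA} gives
$p\in[\bar p,\bar r/2]$ and $I\le2\bar r-2\bar p$, and so
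$\delta\le\bar\delta$. The last column bounds $V_2(\cdot,\bar\delta)$ on
this interval.
\begin{equation*}
\begin{array}{c|cc|cccc}
j&\bar r&\bar p&M(\bar r)>&\bar\delta&V_1(\bar p)<&V_2<\\\hline
1&0.82&0.30&1.633&0.295&0.2567&0.2540\\
2&0.98&0.40&1.690&0.350&0.2697&0.2682\\
3&1.17&0.52&1.769&0.415&0.2904&0.2888
\end{array}
\end{equation*}
Each row contradicts~\eqref{lower} and~\eqref{Bmin}.

Finally, let $\beta\ge\beta_4$ in Case A. If $p\le1/2$, then
$\mathcal H\le V_1(1/2)<0.287$. If $p\ge1/2$, then
$\lambda(-p)\le l:=0.583$ and $\lambda(p)\le a_0+a_1p$. Here
$(a_0,a_1)=(0.59,0.62)$ for $p\le1$, by convexity, and
$(a_0,a_1)=(0.21,1)$ for $p\ge1$. Insert $4p\le2\beta-X_1-X_3$
in~\eqref{Y} and maximize over $X_3$ and then $X_1$. This gives
\begin{equation*}
\mathcal H\le\frac{l^2}4
+\frac{(a_0+a_1\beta/2-a_1l/4)^2}{4+2a_1-a_1^2/4}.
\end{equation*}
In all cases, then,
\begin{equation*}
\mathcal H\le V_3(\beta):=\max\Big\{0.287,\
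0.085+\frac{(\beta+1.62)^2}{53.5},\ 0.085+\frac{(\beta+0.13)^2}{23}\Big\}.
\end{equation*}
The function $V_3$ is convex and nondecreasing, with $V_3(\beta_5)<0.3193$
and $V_3(\beta_6)<0.428$. Since $B_5(\beta_6)>0.456$, it follows
from~\eqref{Bmin} that $V_3<B_4$ on $[\beta_4,\beta_5]$ and $V_3<B_5$ on
$[\beta_5,\beta_6]$. Moreover $V_3/\beta^2$ is decreasing and less than
$0.07$ at $\beta_6$, so $V_3<B_6$ on $[\beta_6,\infty)$. This
contradicts~\eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
{\em The uniform region.} Expanding the inequality
$\iint(W-m(x)-m(y)+E)^2\ge0$ gives $2T\le\iint W^2+E^2$. Hence
\begin{equation*}
S+\beta T\le\iint G(W)+\tfrac12\beta E^2,\qquad
G(x)=H(x)+\tfrac12\beta x^2,
\end{equation*}
with equality for constant $W$. This is the scalar problem of~\cite{AZ}.
We have $G'(x)=x(\beta-\alpha(x))$. If $\beta\le1$, then $G$ is strictly
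concave. If $\beta>1$, its global maximizers are $\pm E_\beta$, where
$E_\beta>0$ and $\alpha(E_\beta)=\beta$, and $G''(x)<0$ for
$E_\beta\le|x|<1$. So when $\beta\le\alpha(E)$, the tangent to $G$ at $E$
lies above $G$ and touches it at no point other than $\pm E$. As $W$ has
mean $E$, the constant $E$ is the unique maximizer.

{\em The maximizers in $U$.} Fix $\beta>1$. By complementation it suffices
to treat $-E_\beta<E\le0$, and Proposition~\ref{half} covers $E=0$. For
$-E_\beta<E<0$, let $\tilde\mu$, $\tilde h$ and $\tilde f(E)$ be the
measure, the multiplier and the value of $S+\beta T$ at
$\Pi^{-1}(E,\beta)\in\Omega$. These kernels are critical points, so
$\tilde f'=-2\tilde h$. By Proposition~\ref{bip}(iii), $\tilde f$ extends
continuously to $[-E_\beta,0]$. It equals $f(\cdot,\beta)$ at both
endpoints, by the previous step and Proposition~\ref{half}.

The function $f(\cdot,\beta)-\tilde f$ is nonnegative and upper
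semicontinuous, and vanishes at the endpoints. So it attains its maximum
at an interior point. Let $E$ be any such point, and let $W_\mu$ be any
maximizer in~\eqref{canon} there, with multiplier $h$.
By~\eqref{subgrad}, $h=\tilde h$. By Proposition~\ref{bip}(ii), $\mu$ and
$\tilde\mu$ are equilibria for the same $(h,\beta)$, and both have mean
$h+\beta E$. Theorem~\ref{rigid} gives $\mu=\tilde\mu$, so the maximum is
zero. Every interior point is therefore a maximum point, and the same
argument shows that the maximizer is $W_{\tilde\mu}$ for every $E$.

{\em From free energy to entropy.} Fix $E$. All maximizers
in~\eqref{canon} have the same value $T=T(E,\beta)$, which is continuous
by Proposition~\ref{bip}(iii). It equals $E^2$ at $\beta=\alpha(E)$. Since
$S$ is bounded, it tends to the largest feasible value as
$\beta\to\infty$.

We claim that $\partial_\beta T>0$ for $\beta>\alpha(E)$, away from
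$(0,\beta_*)$. On $\Omega$, let $\mathcal Q$ be the Hessian of $S+\beta T$
on the manifold of bipodal kernels with fixed $E$. It is negative
definite, and differentiating the critical point equation gives
$\partial_\beta T=-\langle\nabla T,\mathcal Q^{-1}\nabla T\rangle$. This
is positive because $m_1\ne m_2$ implies $\nabla T\ne0$ on that manifold.
For $W_{r,0}$ the claim follows from $T=\tau^2/4$ and
$\beta=\alpha(\tau)$, where $\tau=\tanh2r$. These formulas also give
$s=1/4+\tau^2/16$.

So each $(e,s)\in D$ corresponds to exactly one $\beta$. For this $\beta$
every maximizer in~\eqref{canon} satisfies both constraints
in~\eqref{micro}, and hence the two problems have the same maximizers.
This gives the lists of maximizers in both theorems.

{\em Regularity.} By Proposition~\ref{bip}(iii) and complementation,
$(r,p)$ is analytic in $(e,\beta)\in U$ off the ray $e=1/2$,
$\beta\ge\beta_*$. Since $\partial_\beta T>0$, it is also analytic in
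$(e,s)\in D$ off the corresponding segment. The same follows for $\psi$
and $\hat\psi$.

Along maximizers, $dS=-2h\,dE-\beta\,dT$ and $\partial_Ef=-2h$. At a point
with $E=0$ and $\beta>\beta_*$, the two one-sided limits of $(h,\beta)$
are $(\pm h_0,\beta)$, where $h_0$ is the multiplier of $\mu_{r,p}$. If
$h_0$ were zero, then $\mu_{r,p}$ and $\mu_{r,-p}$ would be distinct
equilibria for $(0,\beta)$ with mean zero, contrary to
Theorem~\ref{rigid}. So both $\partial\psi/\partial e$ and
$\partial\hat\psi/\partial e$ jump.
\end{proof}

\end{document}
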